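\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\CA}{{\cal A}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CK}{{\cal K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\End}{{\rm End}}
\newcommand{\ra}{\triangleleft}
\newcommand{\z}{{}_{\scriptscriptstyle(0)}}
\renewcommand{\o}{{}_{\scriptscriptstyle(1)}}
\renewcommand{\t}{{}_{\scriptscriptstyle(2)}}
\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{$\quad \diamond$\bigskip}
\newcommand{\eqn}[2]{\begin{equation}#2\label{#1}\end{equation}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}

\begin{document}

\begin{center}
{\Large SPIN CONNECTIONS ON $\C_q[SL_n]$ FOR ALL $q$ AND THEIR ABSENCE ON OTHER $\C_q[G]$}\\
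\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} Majid found a unique torsion-free and cotorsion-free spin connection on $\C_q[SL_2]$, for $q$ generic or an odd root of unity, and expected the same for other $\C_q[G]$. We decide existence and uniqueness on $\C_q[SL_n]$ for every $n$ and every $q^2\ne1$. Outside an explicit finite set of roots of unity the only solution is the traceless part of the Maurer-Cartan form divided by $q^2+q^{-2}$. It is Einstein up to a shift in the extra direction, and is never regular. Uniqueness fails at primitive twelfth roots of unity for all $n\ge4$. For every other simple $G$ the expectation is false: if $q$ is not a root of unity then no matrix calculus on $\C_q[G]$ has even a torsion-free spin connection.
\end{quote}

\section{Introduction}

In the frame bundle approach to noncommutative Riemannian geometry \cite{Ma:rie}\cite{Ma:rieq}, a quantum group $\C_q[G]$ with a bicovariant calculus is framed by itself and has a Killing metric. The analogue of the Levi-Civita connection is a spin connection, a 1-form with values in the braided-Lie algebra, whose torsion and cotorsion vanish. Classically it is half the Maurer-Cartan form. Majid \cite[Theorem~3.1]{Ma:ric} proved that on $\C_q[SL_2]$ there is exactly one solution if $q$ is generic or an odd root of unity. He checked at a small root of unity that it is not regular. He expected this for all $q$, and expected the other standard quantum groups to behave like $\C_q[SL_2]$.

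The present paper settles both expectations. Theorem~3.1 says, for each $n\ge2$ and each $q^2\ne1$, whether $\C_q[SL_n]$ has no solution, one solution or infinitely many. No invariance is assumed, so the coefficients of the connection are arbitrary elements of the quantum group. At an odd $r$'th root of unity, for example, a solution exists exactly when $r$ does not divide $n$, and it is then unique. Proposition~4.2 gives its Ricci tensor. Theorem~5.1 shows that these are the only examples: for $q$ not a root of unity, the calculus attached to a nontrivial irreducible representation $V$ of a simple group $G$ has a torsion-free spin connection only if $G=SL(V)$. Two small things are left open. We do not list all solutions when there are infinitely many, and for each pair with $G\ne SL(V)$ there remain finitely many roots of unity at which we make no claim.

As far as we know, \cite{Ma:ric} is the only earlier solution of these equations on a $q$-deformed group. The closest work in higher rank is that of Heckenberger and Schm\"udgen \cite{HecSch}, who obtain unique Levi-Civita connections on $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$ away from roots of unity. Those are linear connections, which need not come from a spin connection, and they obey a different metric compatibility. So they neither imply Theorem~3.1 nor conflict with Theorem~5.1. Further notions of compatibility are studied in \cite{BhoMuk}\cite{Muk}\cite{AscWeb}, with $\C_q[SL_2]$ as the $q$-deformed example. See \cite{BegMa} for the general theory and \cite{Mat} for the Einstein condition on quantum flag manifolds.

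We replace the equations in components by the statement that a certain matrix commutes with the R-matrix. From \cite{Ma:ric} we borrow the idea of looking at the corner entry of a matrix of 1-forms, on which functions act by a character.

\section{Preliminaries}

Let $\CA=\C_q[G]$ with $G$ simple and simply connected, and let $q\in\C^*$, $q^2\ne1$. We put
\[ \nu=q-q^{-1},\quad \mu=1-q^{-2},\quad \gamma=q^2+q^{-2}=2+\nu^2,\quad [m]=(q^m-q^{-m})/\nu.\]
Comodules are right comodules, with coaction $x\mapsto x\z\tens x\o$ and standard braiding $\sigma$. A functional $l$ on $\CA$ acts on any comodule, including $\CA$, by $lx=x\z l(x\o)$. Our general reference is \cite{KliSch}.

\subsection{Exterior algebra}

Let $V$ be a finite-dimensional comodule and $R$ a nonzero multiple of $\sigma_{V,V}$. The matrix calculus \cite{Jur}\cite{Ma:cla} has left-invariant 1-forms $\Lambda=\End(V)=V\tens V^*$. This is a crossed module, with right action defined by
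\eqn{action}{ x\z\tens(v\ra x\o)y=\sigma_{V,U}(v\tens\id)\sigma_{U,V}(x\tens y),\qquad x\in U,\ y\in V,}
for all comodules $U$. We allow the action to be twisted by an element of the centre of $G$. Then $\Omega^1=\CA\Lambda=\Lambda\CA$ is free on either side, with $vh=h\o(v\ra h\t)$. As in \cite{Ma:ric}, the 2-forms are those of Woronowicz \cite{Wor}:
\[ \Lambda^2=(\Lambda\tens\Lambda)/\CF,\qquad \CF=\ker(\id-\Psi),\qquad \Psi(v\tens w)=w\z\tens v\ra w\o.\]
The identity matrix $\theta\in\Lambda$ is invariant and $\extd=[\theta,\ \}$. We leave out the factor $\mu^{-1}$ used in \cite{Ma:ric}, which has no effect on the equations for a spin connection.

Write $\hat v=v\tens1\in\End(V\tens V)$. We use the following form of the familiar R-matrix description of $\Psi$.

\begin{lemma} The map $J:\Lambda\tens\Lambda\to\End(V\tens V)$, $J(v\tens w)=\hat vR\hat w$, is a comodule isomorphism and $J(\Psi t)=RJ(t)R^{-1}$. Thus $t\in\CF$ if and only if $J(t)$ commutes with $R$.
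\end{lemma}
\proof Up to a scalar, $J$ is $\sigma_{V,V^*}^{-1}$ applied to the middle factors of $V\tens V^*\tens V\tens V^*$. By (\ref{action}), $R\hat vR(x\tens y)$ is a fixed nonzero multiple of $x\z\tens(v\ra x\o)y$. Since evaluation $\Lambda\tens V\to V$ is a comodule map, this gives $\widehat{w\z}\,R\,\widehat{(v\ra w\o)}\,R=R\hat vR\hat w$. \eproof

\subsection{Torsion and cotorsion equations}

Let $\pi(h)=\theta\ra h-\eps(h)\theta$, so that $\extd h=h\o\pi(h\t)$. Given $v\in\Lambda$ we always write $u=v\tens\theta$. Then $\Psi u=\theta\tens v$ and
\[ M_L(v):=\theta\ra S^{-1}v\o\tens v\z=\Psi^{-1}u,\qquad M_R(v):=v\z\tens\theta\ra v\o=\Psi^2u.\]
The structure maps of the braided-Lie algebra are therefore
\[ \ad_Lv=\pi(S^{-1}v\o)\tens v\z=(\Psi^{-1}-\Psi)u,\qquad \ad_Rv=v\z\tens\pi(v\o)=(\Psi^2-1)u.\]
A spin connection is a linear map $A:\Lambda\to\Omega^1$. For any invariant metric it is torsion-free, respectively cotorsion-free, if \cite{Ma:rieq}\cite{Ma:ric}
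\eqn{torcotor}{ \extd v+\wedge(A\tens\id)\ad_Lv=0,\qquad \extd v+\wedge(\id\tens A)\ad_Rv=0,\qquad\forall v\in\Lambda.}
It is regular if $A(\pi h\o)\wedge A(\pi h\t)=0$ for all $h\in\ker\pi$.

Let $\CK$ be the space of pairs $(A,s)\in\End(\Lambda)\oplus\C$ such that
\eqn{K}{ (A\tens\id)\ad_Lv+s(\theta\tens v+v\tens\theta)\in\CF,\qquad\forall v\in\Lambda,}
and let $\CK_0=\{A\,|\,(A,0)\in\CK\}$. As the kernel of a comodule map, $\CK$ is a subcomodule of $(\Lambda\tens\Lambda^*)\oplus\C$. Take a basis $\{h_i\}$ of $\CA$ with $h_0=1$ and expand a spin connection as $\sum h_iA_i$, with $A_i\in\End(\Lambda)$. It is torsion-free if and only if $(A_0,1)\in\CK$ and $A_i\in\CK_0$ for $i\ne0$.

The next observation is a version of the classical fact that a parallel distribution for a torsion-free connection is integrable.

\begin{lemma} Let $t=(A\tens\id)\ad_L$. Then (\ref{K}) is equivalent to $(1-\Psi)t=s\,\ad_R$, and it implies $t(U)\subseteq U\tens U$ for every subcomodule $U\subseteq\Lambda$.
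\end{lemma}
\proof We have $(1-\Psi)(1+\Psi)u=-\ad_Rv$. For $v\in U$, $t(v)$ lies in $\Lambda\tens U$, so $t(v)=\Psi t(v)+s\,\ad_Rv$ also lies in $U\tens\Lambda$. \eproof

\subsection{Structure constants for $\C_q[SL_n]$}

Until Section~5 we take $G=SL_n$ and $V=\C^n$, with generators $t^i{}_j$ of $\CA$ and matrix units $E_{ij}\in\Lambda$ of weight $\eps_i-\eps_j$. Here
\[ R=\sum_{i,j}E_{ij}\tens R_{ij},\qquad R_{ij}=E_{ji}\quad(i\ne j),\qquad R_{ii}=D_i:=qE_{ii}+\nu\sum_{j<i}E_{jj}.\]
The inverse $R^{-1}=R-\nu$ has blocks $\bar R_{ij}$, where $\bar R_{ii}=\bar D_i:=q^{-1}E_{ii}-\nu\sum_{j>i}E_{jj}$. We have
\eqn{explicit}{ J(E_{ab}\tens E_{cd})=E_{ad}\tens R_{bc},\qquad E_{ab}\ra t^i{}_j=z^{-1}R_{ia}R_{bj},}
where $z^n=q^2$. The choice of $z$ is the central twist, and $n=2$, $z=q$ is the calculus of \cite{Ma:ric}.

Any commutator $Z=[R,Z']$ obeys $RZ=-ZR^{-1}$, and $R^2+R^{-2}=\gamma$. Lemma~2.1 therefore gives the known cubic relation (see \cite{HecSch}) at every $q$:
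\eqn{cubic}{ (\Psi-1)(\Psi+\gamma+\Psi^{-1})=0.}
Let $Z^{ij}_{kl}$ be the coefficient of $E_{ik}\tens E_{jl}$ in $Z\in\End(V\tens V)$. If $Z$ commutes with $R$ then, for $i<j$, $k<l$ and any $m$,
\eqn{rules}{ Z^{ij}_{lk}=Z^{ji}_{kl},\qquad Z^{ji}_{mm}=qZ^{ij}_{mm},\qquad Z^{mm}_{lk}=qZ^{mm}_{kl}.}
Since $R\hat v+\hat vR-\nu\hat v$ commutes with $R$, condition (\ref{K}) says that
\eqn{Zv}{ Z(v):=\nu^{-1}J(A\tens\id)\ad_Lv+s\hat v\quad\mbox{commutes with $R$.}}

Put $c_i=q^{2(i-n)-1}$. The quantum trace $\tau(v)=\sum_iv_{ii}/c_i$ is invariant, with $\tau(\theta)=q^n[n]$, $\tau(D_i)=q^{2n}$ and $\tau(\bar D_i)=1$. Let $W=\ker\tau$. The partial trace $\tau_2=\id\tens\tau$ obeys
\eqn{partial}{ \tau_2(R)=q^{2n}\theta,\qquad\tau_2(R^{-1})=\theta,\qquad\tau_2(R^{-1}\hat vR)=\tau(v)\theta.}
The invariant pairing $(v,w)=\tau(vw)$ is inverse to the metric
\[ \eta=\sum_{a,b}c_bE_{ab}\tens E_{ba}.\]

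\begin{lemma} We have $J\ad_Lv=\nu(R^{-1}\hat vR-\hat v)$ and
\eqn{trad}{ (\tau\tens\id)\ad_Lv=\nu^2\big(\tau(\theta)v-\tau(v)\theta\big).}
For $k\ne l$,
\eqn{ad}{ \nu^{-1}\ad_LE_{kl}=\sum_{a\ne k,l}E_{al}\tens E_{ka}+D_l\tens E_{kl}+E_{kl}\tens\bar D_k-\sum_bc_bE_{kb}\tens E_{bl}.}
\end{lemma}
\proof The first formula is $R^{-1}\hat vR^2-R\hat v$ simplified by $R^2=1+\nu R$. For (\ref{trad}), cf.~\cite{GomMa}, use $(\tau\tens\id)t=\tau_2(R^{-1}Jt)$, $R^{-2}=1-\nu R^{-1}$ and (\ref{partial}). For (\ref{ad}), apply $J$. The last sum becomes $\hat E_{kl}$ because $\sum c_bD_b=1$. The other terms become $\sum_{a,d}E_{ad}\tens\bar R_{ak}R_{ld}$, because $\bar D_kD_l$ is $0$ for $k>l$ and $\nu(D_k-D_l)$ for $k<l$. \eproof

The map $\pi$ is onto for all $q^2\ne1$. Its image contains $\pi(t^i{}_j)=(z^{-1}-1)\delta_{ij}\theta+z^{-1}\nu R_{ij}$, hence $W$. It also contains an element outside $W$, namely $\pi(t^1{}_1)$ if $[n]=0$ and a first leg of $\ad_L$ otherwise.

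Next let $T(v\tens w)=w^T\tens v^T$, where $v^T$ is the transpose. As $R$ is symmetric, $J(Tt)=J(t)^T$ and so $T\Psi=\Psi^{-1}T$. Hence $TM_L(v)=M_R(v^T)$ and $T\ad_Lv=\ad_Rv^T$. Put $A^T(v)=A(v^T)^T$. It follows that $\sum A_ih_i$ is cotorsion-free if and only if $(A_0^T,1)\in\CK$ and $A_i^T\in\CK_0$ for $i\ne0$. In particular,
\eqn{diff}{ \mbox{two solutions of (\ref{torcotor}) differ by an element of }\CA\CK_0\cap\CK_0^T\CA.}

Finally, the action (\ref{explicit}) is triangular: $E_{ab}\ra h$ is $\chi_{ab}(h)E_{ab}$ plus multiples of other $E_{a'b'}$ with $a'\le a$, $b'\le b$. Here $\chi_{ab}=\chi_{ba}$ is the character $t^i{}_j\mapsto\delta_{ij}z^{-1}q^{\delta_{ia}+\delta_{ib}}$. In the bottom right corner we use the notation of \cite{Ma:ric},
\[ e_a=E_{n-1,n-1},\quad e_b=E_{n-1,n},\quad e_c=E_{n,n-1},\quad e_d=E_{nn},\quad e_z=q^{-2}e_a-e_d.\]
Let $\zeta=\chi_{n-1,n}$ and $K=\zeta^{-1}\chi_{nn}$. Let $X,Y$ be the functionals with coproducts $K\tens X+X\tens1$ and $K\tens Y+Y\tens1$ which act on $V$ as $\mu e_c$ and $\mu e_b$. They commute with $\zeta$ and obey the $U_q(sl_2)$ relations
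\eqn{sl2}{ KX=q^2XK,\qquad KY=q^{-2}YK,\qquad YX-q^2XY=\mu(1-K^2).}
Modulo matrix units outside the corner, for $g\in\CA$ and $g'=\zeta g$,
\eqn{corner}{\begin{array}{c} e_ag=(K^{-1}g')e_a,\quad e_bg=g'e_b+(K^{-1}Yg')e_a,\quad e_cg=g'e_c+(XK^{-1}g')e_a,\\[3pt] e_dg=(Kg')e_d+(Xg')e_b+(Yg')e_c+(XK^{-1}Yg')e_a.\end{array}}
Indeed, both sides are multiplicative in $g$ and they agree on generators by (\ref{explicit}).

\section{Spin connection on $\C_q[SL_n]$}

We call $(n,q)$ {\em exceptional} if $n\ge4$ and $q$ is a primitive twelfth root of unity, or if $n=2$ and $q^2=-1$. The primitive twelfth roots are the solutions of $\gamma=1$, and the primitive eighth roots are those of $\gamma=0$. If $[n]\ne0$ we let $P(v)=v-\tau(v)\theta/\tau(\theta)$ be the projection onto $W$.

\begin{theorem} Let $n\ge2$, $q^2\ne1$ and $z^n=q^2$.

(i) If $(n,q)$ is not exceptional and $\gamma[n]\ne0$, then $\C_q[SL_n]$ has exactly one torsion-free and cotorsion-free spin connection, namely
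\[ A={1\over q^2+q^{-2}}\,P.\]
It is not regular. If $n\ge3$ and $\gamma\ne1$, it is the only torsion-free spin connection.

(ii) If $(n,q)$ is not exceptional and $\gamma[n]=0$, there is no torsion-free spin connection.

(iii) If $(n,q)$ is exceptional, there are infinitely many torsion-free and cotorsion-free spin connections.
\end{theorem}

For $n=2$ the connection in (i) is the one found in \cite{Ma:ric}. The proof takes up this section, and we begin with existence in (i). For $v\in W$, (\ref{trad}) gives $(P\tens\id)\ad_Lv=\ad_Lv-\nu^2\Psi u$. Hence
\[ \gamma^{-1}(P\tens\id)\ad_Lv+(1+\Psi)u=\gamma^{-1}(\Psi^{-1}+\gamma+\Psi)u,\]
which is in $\CF$ by (\ref{cubic}). For $v=\theta$ condition (\ref{K}) is trivial. So $P/\gamma$ is torsion-free, and it is cotorsion-free because $P^T=P$.

\subsection{Torsion equation for $n\ge3$}

For $A\in\End(\Lambda)$ let $x_A$ be the functional $x_A(v)=A(v)_{nn}$. If $A$ has weight zero we write, for $k\ne l$,
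\[ A(E_{kl})=\beta_{kl}E_{kl},\qquad \rho_{kl}=x_A(D_l-c_kE_{kk}),\]
so that $(x_A\tens\id)\ad_LE_{kl}=\nu\rho_{kl}E_{kl}$ by (\ref{ad}).

\begin{lemma} For all $n\ge2$ the map $A\mapsto x_A$ is injective on $\CK_0$. If $(A,s)\in\CK$ has weight zero then
\eqn{beta}{ \beta_{kl}=-\rho_{kl}/\nu\quad(k,l<n,\ k\ne l),\qquad \beta_{nl}=q^3\rho_{nl}+q^2s\quad(l<n).}
\end{lemma}
\proof Let $p(v)=v_{nn}$ and $\chi=\chi_{nn}$. Triangularity gives $(\id\tens p)\Psi=\chi\circ(p\tens\id)$, so $(\id\tens p)t=\chi(p\tens\id)t$ for $t\in\CF$. Applied to (\ref{K}) this reads
\eqn{AN}{ A(Nv)=\chi\big((x_A\tens\id)\ad_Lv\big)+s(\chi v-v),\qquad N:=(\id\tens p)\ad_L.}
For $k,l<n$ we have
\[ NE_{kl}=-\nu^2E_{kl},\qquad NE_{nl}=q^{-1}\nu E_{nl},\qquad NE_{kn}=-q\nu E_{kn}.\]
Off the diagonal this is read from (\ref{ad}). For $E_{kk}$, note that the coefficient of $E_{ab}\tens E_{nn}$ in any $t$ is $q^{-\delta_{bn}}(Jt)^{an}_{nb}$, and that $(J\ad_LE_{kk})^{an}_{nb}=\nu(\bar R_{ak}R_{kn})_{nb}=-\nu^2\delta_{ak}\delta_{bk}$. Since $\chi E_{kl}=E_{kl}$ and $\chi E_{nl}=q^2E_{nl}$, we obtain (\ref{beta}).

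Suppose $s=0$ and $x_A=0$. By (\ref{AN}), $A(v)=v_{nn}w$ for some $w\in\Lambda$. Taking $v=E_{n1}$ and $v=E_{1n}$ in (\ref{Zv}) shows that $Z=J(w\tens E_{n1})$ and $Z'=J(w\tens E_{1n})$ commute with $R$. Their kernels are therefore $R$-stable, so if the column with lower indices $lk$ vanishes then so does the column $kl$. For $b>1$ the column $b1$ of $Z$ vanishes, whence $0=Z^{an}_{1b}=q^{\delta_{bn}}w_{ab}$. The column $1n$ of $Z'$ vanishes, whence $0=(Z')^{a1}_{n1}=qw_{a1}$. Thus $w=0$. \eproof

\begin{lemma} Let $n\ge3$. If $\gamma\ne1$ then $\CK_0$ has no nonzero element of weight $\eps_1-\eps_n$. For any $q^2\ne 1$, an element $(A,s)\in\CK$ of weight zero obeys
\eqn{three}{ \beta_{n-1,1}+q^{-2}\beta_{n,n-1}-\nu q^{-3}\beta_{n1}=q^{-2}s.}
\end{lemma}
\proof Let $A\in\CK_0$ have weight $\eps_1-\eps_n$. Then $A(E_{n1})={\rm diag}(w_1,\dots,w_n)$ and $A(E_{a1})=y_aE_{an}$ for $1<a<n$. All other matrix units are sent into the first row, and contribute only to entries of $Z(v)$ with first upper index 1. From (\ref{ad}) and (\ref{explicit}), the matrix $Z=Z(E_{21})$ has
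\[ Z^{2n}_{nn}=-q\nu y_2,\quad Z^{n2}_{nn}=w_n,\quad Z^{22}_{2n}=q^{-1}y_2,\quad Z^{22}_{n2}=qw_2-\nu^2y_2,\]
and $Z=Z(E_{n1})$ has $Z^{2n}_{n2}=q^{-1}w_2$, $Z^{n2}_{2n}=0$. Now (\ref{rules}) gives
\[ w_n=-q^2\nu y_2,\qquad qw_2=(\gamma-1)y_2,\qquad w_2=0.\]
If $\gamma\ne1$ then $w_n=0$, which means $x_A=0$. So $A=0$ by Lemma~3.2.

For weight zero put $m=n-1$. The matrix $Z=Z(E_{n1})$ has $Z^{mn}_{m1}=\beta_{m1}$ and $Z^{nm}_{1m}=\nu\rho_{n1}-q^{-2}\beta_{nm}+s$. These are equal by (\ref{rules}). Eliminating $\rho_{n1}$ by (\ref{beta}) gives (\ref{three}). \eproof

We now use three standard facts on finite-dimensional comodules, valid at roots of unity too \cite{Lus}\cite{ParWan}\cite{DPS}. The set of weights is invariant under the Weyl group. A comodule whose only weight is zero is trivial. The comodule endomorphisms of $V\tens V$ are spanned by $1,R$, so by duality those of $\Lambda$ are spanned by $\id$ and $\theta\tau$.

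Let $n\ge3$ and $\gamma\ne1$. A vector of nonzero weight in $\CK$ has $s=0$ and $x_A\ne0$, so its weight is a root. All roots are conjugate to $\eps_1-\eps_n$, so Lemma~3.3 shows that there is no such vector. Hence $\CK$ is a trivial comodule, and each $(A,s)\in\CK$ has $A=\alpha\,\id+\alpha'\theta\tau$. Then $\beta_{kl}=\alpha$ and $\rho_{21}=\alpha'(q^{2n}-1)=\alpha'\nu\tau(\theta)$, so (\ref{beta}) and (\ref{three}) give
\[ \alpha=-\alpha'\tau(\theta),\qquad \alpha\gamma=s.\]
If $\gamma[n]=0$ this forces $s=0$. Otherwise $A=sP/\gamma$, and in particular $\CK_0=0$. This proves (ii) and the uniqueness in (i) for $n\ge3$, $\gamma\ne1$.

\subsection{The case $n=2$}

Here we use the following formulae from \cite[Section~2]{Ma:ric}, which can also be read from Lemmas~2.1 and~2.3:
\begin{eqnarray*}
\mu^{-1}\ad_Le_a&=&-\mu^{-1}\ad_Le_d=e_c\tens e_b-e_b\tens e_c+(q^2-1)e_a\tens e_z,\\
\mu^{-1}\ad_Le_b&=&((q^2-1-q^{-2})e_a+q^2e_d)\tens e_b+q^2e_b\tens e_z,\\
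\mu^{-1}\ad_Le_c&=&(q^2e_a-e_d)\tens e_c-e_c\tens e_z,
\end{eqnarray*}
\[ \extd e_a=-\mu e_c\wedge e_b,\qquad\extd e_b=-\mu e_b\wedge e_z,\qquad\extd e_c=q^2\mu e_c\wedge e_z.\]
The forms $e_b,e_c$ anticommute and square to zero, $e_c\wedge e_b\ne0$, and
\[ e_z\wedge e_c=-q^2e_c\wedge e_z\ne0,\quad e_b\wedge e_z=-q^2e_z\wedge e_b\ne0,\quad e_z\wedge e_z=(1-q^{-4})e_c\wedge e_b.\]

If $q^2=-1$ then $e_z=-\theta$. Substitution shows that for every $\lambda\in\C$,
\[ A(e_b)=\tfrac12e_b,\qquad A(e_c)=\tfrac12e_c,\qquad A(\theta)=\tfrac32\theta,\qquad A(e_a)=\lambda\theta\]
is torsion-free. Since $A^T=A$, this proves (iii) for $n=2$.

Now let $q^2\ne-1$ and $(A,s)\in\CK$. The first legs of $\ad_L(W)$ span $\Lambda$, so $A$ has values in $W$ by Lemma~2.2. In weight zero write $A(e_a)=\alpha e_z$, $A(e_d)=\delta e_z$. The equations are
\[ \beta_{21}=q^2\delta-q^4\alpha+q^2s,\qquad q^4\beta_{12}=(q^2-1-q^{-2})\alpha+q^2\delta+q^2s,\]
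\[ \beta_{12}+\beta_{21}+(q^2-1)(1-q^{-4})\alpha=s.\]
Eliminating $\beta_{12},\beta_{21}$ leaves $\gamma\big(\delta-(q^2-1+q^{-4})\alpha\big)+(\gamma-1)s=0$. If $\gamma=0$ then $s=0$, which proves (ii) for $n=2$.

It remains to prove uniqueness when $q^8\ne1$. The weight zero part of $\CK_0$ is then 1-dimensional. By Lemma~3.2 the other weights are roots, with multiplicity at most one. So $\CK_0$ has the following basis of solutions, as in \cite{Ma:ric}:
\[\begin{array}{c|cccc} &e_a&e_b&e_c&e_d\\ \hline
B_+&e_b&0&q^4\mu e_z&(q^4-1+q^{-2})e_b\\
B_0&q^2e_z&(q^2-q^{-2})e_b&(1-q^4)e_c&(q^4-q^2+q^{-2})e_z\\
B_-&e_c&-\mu e_z&0&q^{-6}e_c\end{array}\]
In view of (\ref{diff}), suppose $f_+B_++f_0B_0+f_-B_-=B_-^Tg_++B_0^Tg_0+B_+^Tg_-$ with $f_i,g_i\in\CA$. On $e_a,e_b,e_c$ this says
\begin{align*}
f_+e_b+q^2f_0e_z+f_-e_c&=e_bg_++q^2e_zg_0+e_cg_-,\tag{a}\\
-f_-e_z+(1+q^2)f_0e_b&=q^4e_zg_--q^2(1+q^2)e_bg_0,\tag{b}\\
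q^4f_+e_z-q^2(1+q^2)f_0e_c&=-e_zg_++(1+q^2)e_cg_0.\tag{c}
\end{align*}
We move functions to the left by (\ref{corner}), rename $\zeta g_i$ as $g_i$, and compare coefficients in the basis $e_z,e_b,e_c,e_a$. The coefficients of $e_zg$ are
\[ Kg,\qquad -Xg,\qquad -Yg,\qquad \big(q^{-2}(K^{-1}-K)-XK^{-1}Y\big)g.\]
By (\ref{sl2}) the last one is $(K^{-1}-K)g$ when $Xg=0$.

The $e_z,e_b$ coefficients of (c) and (a) give
\[ q^4f_+=-Kg_+,\qquad Xg_+=0,\qquad f_0=Kg_0,\qquad q^2Xg_0=(1+q^{-4}K)g_+.\]
The $e_a,e_c$ coefficients of (c) then give
\eqn{two}{ (1-K^2)g_+=(1+q^2)(1+q^{-4}K)g_+,\qquad Yg_+=-(1+q^2)(1+q^2K)g_0.}
Apply $q^2X$ to the second equation and use the first. The result is $\mu(1-K^2)g_+=(1+K)(1-K^2)g_+$, that is, $(K+q^{-2})(1-K^2)g_+=0$. At $K=1,-1,-q^{-2}$ the polynomial $(1+q^2)(1+q^{-4}K)-(1-K^2)$ takes the nonzero values
\[ (1+q^2)(1+q^{-4}),\qquad(1+q^2)(1-q^{-4}),\qquad q^2-q^{-6}.\]
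So $g_+$ is killed by two coprime polynomials in $K$, and $g_+=0$. Hence $Xg_0=0$ and $Kg_0=-q^{-2}g_0$.

The $e_a$ coefficient of (a) is now $Xg_-=-(1-q^{-4})g_0$. Inserting it in the $e_b$ coefficient of (b) gives $(q^2-q^{-2})g_0=0$. So $g_0=0$ and $Xg_-=0$. The $e_c$ coefficient of (b) is $Yg_-=0$, whence $K^2g_-=g_-$ by (\ref{sl2}). Finally, the $e_c$ coefficient of (a) and the $e_z$ coefficient of (b) give $g_-=f_-=-q^4Kg_-$. Since $q^8\ne1$ we conclude $g_-=0$, which proves uniqueness.

\subsection{Twelfth roots of unity}

Let $\gamma=1$. Then (\ref{cubic}) becomes $\Psi^3=1$, so $M_L=M_R$. This produces new solutions. For $\xi\in\Lambda^*$ put
\[ B_\xi=(\xi\tens\id)M_R,\qquad C_\xi=(\id\tens\xi)M_L.\]
Then $B_\xi^T=C_{\xi'}$, where $\xi'(v)=\xi(v^T)$. Also $x_{B_\xi}=\xi\circ\chi_{nn}$, so $\xi\mapsto B_\xi$ is injective. If $\xi$ vanishes off the diagonal then $C_\xi$ preserves the diagonal matrices, and (\ref{ad}) gives
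\eqn{Cxi}{ C_\xi(E_{kl})=\nu\,\xi(\bar D_k-c_lE_{ll})\,E_{kl},\qquad k\ne l.}

\begin{lemma} Let $\gamma=1$. If $\xi(\theta)=0$ then $B_\xi\in\CK_0$. If $\xi(\theta)=-1$ then $\id+B_\xi$ is torsion-free.
\end{lemma}
\proof As $\Psi$ is a module map, $(B_\xi\tens\id)M_R(v)=\xi(v\z)(\theta\tens\theta)\ra v\o$ lies in $\CF$. Since $\ad_Lv=M_R(v)-\theta\tens v$, we have $(B_\xi\tens\id)\ad_Lv\equiv-\xi(\theta)\,\theta\tens v$ modulo $\CF$. Moreover $\ad_Lv+(1+\Psi)u=(1+\Psi^2)u\equiv-\theta\tens v$. \eproof

Suppose $n\ge4$. Let $j=n-3$ and $\tau'(v)=\sum_{i\le j}v_{ii}/c_i$. For $k\le j$ the sum $\tau'(\bar D_k)$ telescopes to $q^{2(n-j)}=q^6=-1$, and for $k>j$ it is zero. Thus $\tau'(\bar D_k)=-\tau'(c_kE_{kk})$, and the coefficient in (\ref{Cxi}) for $\xi=\tau'$ is symmetric in $k,l$. For $\xi=\tau$ it is zero. Hence $C_\xi=C_\xi^T=B_\xi$ for all $\xi$ in the plane spanned by $\tau,\tau'$. Since $(\tau-\tau')(\theta)=q^3[3]\ne0$, the condition $\xi(\theta)=-1$ defines a line in this plane. For $\xi$ on the line, $\id+B_\xi$ is torsion-free and equal to its transpose. This completes the proof of (iii).

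Now suppose $n=3$. Here $[3]=2$ and we have to prove uniqueness. We first show that $\CK_0=\{B_\xi\,|\,\xi(\theta)=0\}$. These elements realise every $x_A$ which vanishes on $\theta$. So by Lemma~3.2 it is enough to exclude $x_A=\tau$, where $A$ would have weight zero. In that case all $\rho_{kl}$ equal $q^{2n}-1\ne0$, and (\ref{beta}), (\ref{three}) give $-\nu^{-1}+q-\nu=0$. This means $\nu=q$, which is false.

An element of the intersection in (\ref{diff}) therefore comes from linear maps $F,G:W\to\CA$ with
\eqn{FG}{ F(v\z)\,(\theta\ra v\o)=(\theta\ra S^{-1}v\o)\,G(v\z),\qquad\forall v\in W.}
Functionals act on such maps by $l*G=l\t\circ G\circ S^{-1}l\o$. Moving $G(v\z)$ to the left shows that $l*G=F\circ l$ whenever $l$ is a matrix entry of $h\mapsto\theta\ra h$. By (\ref{corner}) the four corner entries are $\zeta$ times
\[ K,\qquad X,\qquad Y,\qquad K^{-1}+XK^{-1}Y.\]
So $l*G=(\zeta^{-1}F\zeta^2)\,l$ for these four $l$. The case $l=K$ gives $\zeta^{-1}F\zeta^2=KGK^{-2}$, and we are left with
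\eqn{lG}{ l*G=KGK^{-2}l,\qquad l=X,\ Y,\ K^{-1}+XK^{-1}Y.}

Conjugation by $K$ is diagonalisable and preserves (\ref{lG}), so in solving (\ref{lG}) we may assume $KG=\kappa GK$ with $\kappa\in\C^*$. We have $X*G=(XG-GX)K^{-1}$, and likewise for $Y$. The first two equations become
\eqn{XG}{ XG=(1+q^{-2}\kappa)GX,\qquad YG=(1+q^2\kappa)GY.}
The last relation of (\ref{sl2}) then gives
\[ G\big((\kappa^{-1}+\gamma)K^2-(\kappa+\gamma)\big)=0.\]
Next, $(K^{-1}Y)*G=q^4GYK^{-1}$ and $(XK^{-1}Y)*G=q^2G\big(\kappa XY-\mu(1-K^2)\big)K^{-2}$. The right side of the third equation is $\kappa G(1+q^2XY)K^{-2}$, so that equation reads
\[ G\big((\kappa^{-1}+q^2-1)K^2-(\kappa+q^2-1)\big)=0.\]
Subtracting, $(1+q^{-2})G(K^2-1)=0$. Hence $GK^2=G$, and then $\kappa^2=1$ unless $G=0$. For $n=3$, $K^2$ acts on each off-diagonal unit by $q^{\pm2}$ or $q^{\pm4}$, so $G$ kills them all. Since $Xe_b=-\mu e_z$ and $1+q^{-2}\kappa\ne0$, (\ref{XG}) also gives $G(e_z)=0$.

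Thus any solution of (\ref{FG}) has $G(v)=v_{11}g$ and $F(v)=v_{11}f$, where $f=\zeta Kg$. Evaluate (\ref{FG}) on $E_{13}$ and $E_{31}$, using (\ref{Cxi}) and its transpose. The leading coefficients give
\[ -q^{-5}f=q^{-1}\chi_{13}g,\qquad q^{-1}f=-q^{-5}\chi_{13}g.\]
Hence $f=q^{-8}f$ and $f=g=0$. This completes the uniqueness in (i).

\subsection{Failure of regularity}

Let $\gamma[n]\ne0$ and $\phi(h)=\tau(\theta\ra h)/\tau(\theta)$. As $\tau$ and $\theta$ are invariant, $\phi$ acts by comodule maps, i.e. it is central. We have $P\pi(h)=\theta\ra h-\phi(h)\theta$ and $(\theta\tens\theta)\ra h\in\CF$. Therefore
\[ P\pi(h\o)\wedge P\pi(h\t)=-\extd\pi(\phi h).\]
Also $\extd E_{1n}\ne0$, because $\hat E_{1n}$ does not commute with $R$. So if $P/\gamma$ were regular, all eigenvectors $h$ of $\phi$ with $\pi(h)=E_{1n}$ would have the same eigenvalue.

By the transposes of (\ref{trad}) and (\ref{ad}), $\phi$ acts on $W$ as $1+\nu^2$, and some matrix coefficient $h$ of $W$ has $\pi(h)=E_{1n}$. On the other hand, for $m\ge1$ let $h_m=t^n{}_1(t^1{}_1)^{m-1}$. This is a coefficient of the highest weight vector of $V^{\tens m}$, hence an eigenvector of $\phi$. By (\ref{explicit}), $\pi(h_m)=z^{-m}q^{m-1}\nu E_{1n}$ and the eigenvalue is
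\[ \phi\big((t^1{}_1)^m\big)=z^{-m}\Big(1+{q^{2m}-1\over c_1\tau(\theta)}\Big).\]
This is a linear combination of geometric sequences with nonzero ratios. If it equalled $1+\nu^2$ for all $m\ge1$ it would do so for $m=0$, where its value is 1. Hence the connection is not regular, and Theorem~3.1 is proved. \eproof

If $q$ is a primitive $r$'th root of unity with $r\ge3$ odd, then $(n,q)$ is not exceptional, $\gamma\ne0,1$, and $[n]=0$ exactly when $r$ divides $n$. The conclusion then also holds for the reduced quantum group, with $z$ chosen so that the calculus descends. This is because $\CK$ is defined by the same numerical equations, and the only commutation relations with functions used for uniqueness are (\ref{corner}).

\section{Riemann and Ricci curvature}

Let $\gamma[n]\ne0$ and $A=P/\gamma$. We follow the definitions of \cite{Ma:ric}, namely $\nabla=-(A\tens\id)\ad_L$ on $\Lambda$ and ${\rm Riemann}=(\id\wedge\nabla-\extd\tens\id)\nabla$. Put $\beta=\gamma-1$ and $f=(P\tens P)M_L$. Then $\nabla=-f/\gamma$, $f(\theta)=0$, and by (\ref{trad}),
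\[ f(v)=M_L(v)-\beta\,\theta\tens v=(\Psi^{-1}-\beta\Psi)u,\qquad v\in W.\]

\begin{propos} ${\rm Riemann}=\gamma^{-2}(\extd\tens\id)f$ on $\Lambda$.
\end{propos}
\proof We have $(\id\tens M_L)M_L(v)=(\theta\tens\theta)\ra S^{-1}v\o\tens v\z$, which is in $\CF\tens\Lambda$. So for $v\in W$ only the cross terms survive in $(\id\wedge f)f(v)$, and they give $-\beta(\extd\tens\id)f(v)$. The total coefficient is $-\beta\gamma^{-2}+\gamma^{-1}=\gamma^{-2}$. \eproof

For $q^2\ne-1$, let $i:\Lambda^2\to\Lambda\tens\Lambda$ be the lift into the eigenspaces of $\Psi$ with eigenvalues $-q^{\pm2}$. The Ricci tensor of \cite[Section~4]{Ma:ric} is
\[ {\rm Ricci}=\big((\ ,\ )\tens\id\tens\id\big)\big(\id\tens(i\tens\id){\rm Riemann}\big)\eta.\]

\begin{propos} For $\gamma[n]\ne0$ and $q^2\ne-1$,
\[ {\rm Ricci}=-{2\nu^2[2n]\over[4]^2}\Big(\eta-{\theta\tens\theta\over q^n[n]}\Big).\]
In particular, the connection is Ricci flat exactly when $q^{2n}=-1$.
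\end{propos}
\proof By (\ref{cubic}), $M_R(v)-M_L(v)=\beta(1-\Psi)u$, so also $f=(P\tens P)M_R$. Invariance of $\eta$ gives $\Psi_{23}\Psi_{12}(\theta\tens\eta)=\eta\tens\theta$, that is, $(M_R\tens\id)\eta=(\id\tens M_L)\eta$. Hence $(\id\tens f)\eta=(f\tens\id)\eta$ and
\[ {\rm Ricci}=\gamma^{-2}(gf\tens\id)\eta,\qquad g(x\tens y):=\big((x,\ )\tens\id\big)i(\extd y).\]
The spectral projection onto $\CF$ is $(\Psi+\gamma+\Psi^{-1})/[2]^2$. So for $y\in W$,
\[ [2]^2\,i(\extd y)=-\nu^2(\theta\tens y+y\tens\theta)-2f(y).\]

Let $m$ be matrix multiplication, so that $\tau_2J=q^{2n}m$ by (\ref{partial}). For $x,y\in W$, Lemma~2.3 and (\ref{partial}) give
\begin{eqnarray*} \big((x,\ )\tens\id\big)f(y)&=&\nu\,\tau_2\big(R^{-1}\hat x(R^{-1}\hat yR-\hat y)\big)\\
&=&\nu(q^{2n}m\Psi^{-1}-m)(x\tens y)-\nu^2(x,y)\theta.\end{eqnarray*}
For $v\in W$ we have $mu=m\Psi u=v$ and $m\Psi^{-1}u=q^{-2n}v$, while $\Psi^{-1}f(v)=(\Psi-\beta\Psi^{-1})u$ by (\ref{cubic}). Thus
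\[ mf(v)=(q^{-2n}-\beta)v,\qquad m\Psi^{-1}f(v)=(1-\beta q^{-2n})v,\qquad(\ ,\ )f(v)=0.\]
Therefore $gf(v)=-2\nu(q^{2n}-q^{-2n})v/[2]^2$. It remains to note that $[2]\gamma=[4]$ and $(P\tens\id)\eta=\eta-\theta\tens\theta/\tau(\theta)$. \eproof

In the normalisation of \cite{Ma:ric} the factor $\nu^2$ becomes $\nu^2/\mu^2=q^2$, and $n=2$ recovers Proposition~4.2 there. The degenerate shift by $\theta\tens\theta$ observed there thus occurs for all $n$.

\section{Other quantum groups}

We return to a general simple $G$, with $q$ not a root of unity. Comodules are then semisimple and tensor products decompose as they do classically. Let $V_\omega$ be the simple comodule of highest weight $\omega$ and put $C(\omega)=(\omega,\omega+2\rho)$, with $\rho$ the half-sum of the positive roots. The double braiding acts on $V_\omega\subseteq V_\lambda\tens V_{\lambda'}$ as $q^{C(\omega)-C(\lambda)-C(\lambda')}$, see \cite{KliSch}. Recall also that $C$ is strictly increasing on dominant weights for the dominance order.

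\begin{theorem} Let $q$ not be a root of unity and let $V=V_\lambda$, $\lambda\ne0$. The calculus $\Lambda=\End(V)$ on $\C_q[G]$, with any central twist, has a torsion-free spin connection if and only if $G=SL_n$ and $V$ is the defining representation or its dual.
\end{theorem}
\proof Existence is Theorem~3.1, combined with the diagram automorphism for the dual. Conversely, suppose there is a torsion-free spin connection. Then the comodule map $s:\CK\to\C$ is onto. By semisimplicity there is $(A,1)\in\CK$ with $A$ a comodule map. Put $t=(A\tens\id)\ad_L$ and write $\Lambda=\C\theta\oplus W$, where $W$ is the sum of the nontrivial simple subcomodules.

We first show that $A$ is bijective on $W$. Let $U\subseteq W$ be simple, of highest weight $\omega$. The double braiding acts on the top component of $U\tens V$ as $q^{2(\omega,\lambda)}\ne1$, and the central twist is trivial on $U$. So $\ad_R(U)\ne0$ by (\ref{action}). Lemma~2.2 gives $0\ne t(U)\subseteq U\tens U$. Hence $U$ meets, and so lies in, the image of $A$, as required.

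Let $x_\pm$ be highest and lowest weight vectors of $V$, with dual weight vectors $x_\pm^*$. The element $v=x_+\tens x_-^*$ has the highest weight of $\Lambda$. It generates a simple $U\subseteq W$ of multiplicity one, on which $A$ is a scalar $\alpha$. By Schur's lemma, $\ad_Lv=c\,\theta\tens v+y$ with $c\in\C$ and $y\in W\tens U$. Now $t(v)\in U\tens U$, $A(\theta)\in\C\theta$ and $A$ is bijective on $W$. This forces $y\in U\tens U$ and $t(v)=\alpha y=\alpha(\Psi^{-1}-(1+c)\Psi)u$. The equation $(1-\Psi)t(v)=\ad_Rv$ becomes
\[ (1-\Psi)\big(\alpha+\Psi+(1-\alpha-\alpha c)\Psi^2\big)u=0.\]
Since $R^2$ is diagonalisable and invertible, so are $R$ and $\Psi$. We conclude that $u$ has nonzero components for at most two eigenvalues of $\Psi$ other than 1.

We now count these eigenvalues with Lemma~2.1. Let $p_r$ be the spectral projections of $R$, and $r_0$ its eigenvalue on $V_{2\lambda}$. We have $Ju=\hat vR$ and
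\[ \hat v(x_-\tens x_-)=x_+\tens x_-,\qquad(x_+^*\tens x_+^*)\circ\hat v=x_-^*\tens x_+^*.\]
The vector $x_+\tens x_-$ generates $V\tens V$: lowering operators produce $V\tens x_-$, and raising operators then produce the rest. Dually, $x_-^*\tens x_+^*$ vanishes on no nonzero subcomodule. Hence $p_r\hat vp_{r_0}\ne0$ and $p_{r_0}\hat vp_r\ne0$ for every eigenvalue $r$ of $R$. So $u$ has nonzero components for all the eigenvalues $(r/r_0)^{\pm1}$ of $\Psi$. Their squares are $q^{\pm(C(\omega)-C(2\lambda))}$, where $V_\omega$ runs over the components of $V\tens V$, and $C(\omega)<C(2\lambda)$ unless $\omega=2\lambda$. It follows that $C(\omega)$ has the same value on all components with $\omega\ne2\lambda$.

The rest is classical. Each such $\omega$ is $\lambda$ plus a weight of $V$ other than $\lambda$. So $\omega\le2\lambda-\alpha_i$ for some simple root $\alpha_i$ with $(\lambda,\alpha_i)>0$. For each of these roots, $V_{2\lambda-\alpha_i}$ occurs exactly once in $V\tens V$, and classically it consists of antisymmetric tensors. By strict monotonicity of $C$ there are no further components. Thus $V_{2\lambda}$ is the whole space of symmetric tensors, and the split Casimir of $\mathfrak g={\rm Lie}(G)$ acts by two different scalars on the symmetric and the antisymmetric tensors. It therefore equals $a\cdot{\rm flip}+b$ with $a\ne0$. Its first legs lie in $\mathfrak g$, so $\mathfrak g=sl(V)$. \eproof

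This covers $\C_q[SO_N]$ for $N\ge5$ and $\C_q[Sp_{2m}]$ for $m\ge2$ with their usual calculi, as well as all exceptional groups. Passing to the simply connected cover does not change $\CK$.

For a fixed pair with $G\ne SL(V)$, non-existence extends to all but finitely many roots of unity. Indeed, $(1-\Psi)(A\tens\id)\ad_L=\ad_R$ is a finite linear system whose coefficients are Laurent polynomials in a root of $q$. Its augmented matrix generically has greater rank than its coefficient matrix, and the former rank can drop only at finitely many points.

In the generic setting, every finite-dimensional bicovariant calculus on $\C_q[G]$ is a direct sum of twisted matrix calculi on simple comodules \cite{BauSch}, see also \cite{Ma:cla}. Direct sums give nothing new.

\begin{corol} Let $q$ not be a root of unity and let $\Lambda=\bigoplus_i\End(V_i)\ne0$ be a finite direct sum of twisted matrix calculi with the $V_i$ simple. There is a unique torsion-free and cotorsion-free spin connection if and only if there is a single summand, $G=SL_n$ and $V_1$ is the defining representation or its dual.
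\end{corol}
\proof Section~2.2 applies with $\theta=\sum\theta_i$. If some $V_i$ is trivial then $A(\theta_i)$ does not appear in (\ref{torcotor}), so a solution cannot be unique. If $V_1,V_2$ are both nontrivial, choose copies $U_i\subseteq\End(V_i)$ of the adjoint comodule and an isomorphism $\varphi:U_1\to U_2$. For $(A,1)\in\CK$ we have $t\varphi=(\id\tens\varphi)t$ on $U_1$. By Lemma~2.2 the left side has values in $U_2\tens U_2$ and the right side in $U_1\tens U_2$. So $t(U_1)=0$, which contradicts $\ad_R(U_1)\ne0$. The case of a single nontrivial summand follows from Theorems~3.1 and~5.1. \eproof

\end{document}
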